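\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\G}{\Gamma}
\newcommand{\bG}{\partial_\infty\Gamma}
\newcommand{\Lsym}{\Lambda_\Gamma^{\mathrm{sym}}}
\newcommand{\dsym}{d_{\mathrm{sym}}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\DimH}{DimH}
\DeclareMathOperator{\diam}{diam}

\title[Dimension bounds for projective Anosov groups]{A short proof of the Hausdorff dimension bounds for projective Anosov groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
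Glorieux, Monclair and Tholozan showed that the symmetric limit set of a strongly projectively convex-cocompact group has Hausdorff dimension at least twice the highest weight critical exponent and at most the simple root critical exponent. We deduce both inequalities from one estimate on matrix norms. The proof uses no Patterson--Sullivan measure, no Hilbert metric and no counting of conjugacy classes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Critical exponents and Hausdorff dimension}

For a convex-cocompact group of isometries of real hyperbolic space, the growth rate of an orbit and the Hausdorff dimension of the limit set are the same number. This theorem of Sullivan \cite{Sul79} was carried over to Gromov hyperbolic spaces by Coornaert \cite{Coo93}. In both cases the dimension is bounded from below by constructing a Patterson--Sullivan measure and estimating the mass of small balls.

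The Anosov groups of Labourie \cite{Lab06} and Guichard--Wienhard \cite{GW12} play the role of convex-cocompact groups in higher rank. They have several growth rates, and their action on the limit set need not be conformal. In place of Sullivan's equality, Glorieux, Monclair and Tholozan \cite{GMT23} obtained two inequalities. The purpose of this note is to prove them directly.

\subsection{Main results}

Let $\sigma_1(g)\geq\dots\geq\sigma_n(g)$ be the singular values of $g\in\SL(n,\R)$. For a discrete subgroup $\G$ and $j\in\{2,n\}$, set
\[
\delta_{1,j}(\G)=\limsup_{R\to+\infty}\frac1R\log\Card\Big\{g\in\G \;\Big|\; \log\frac{\sigma_1(g)}{\sigma_j(g)}\leq R\Big\}.
\]
One calls $\delta_{1,2}$ the \emph{simple root} critical exponent and $\delta_{1,n}$ the \emph{highest weight} critical exponent. A projective Anosov group has boundary maps $\xi:\bG\to\proj(\R^n)$ and $\xi^*:\bG\to\proj({\R^n}^*)$, recalled in Section~\ref{ss:anosov}. We write
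\[
\Lambda_\G=\xi(\bG),\qquad \Lsym=(\xi,\xi^*)(\bG)\subset\proj(\R^n)\times\proj({\R^n}^*),
\]
and we compute the Hausdorff dimensions of these sets with Riemannian metrics.

\begin{theo}[{\cite[Theorem 1.1]{GMT23}}]\label{t:main}
Every strongly projectively convex-cocompact group $\G\subset\SL(n,\R)$ satisfies
\[
2\delta_{1,n}(\G)\leq\DimH(\Lsym)\leq\delta_{1,2}(\G).
\]
\end{theo}

As in \cite{GMT23}, the group is not assumed to be irreducible, torsion-free or non-elementary. The same proof gives the bounds that hold without convexity. They are due to \cite{GMT23} for $\Lsym$ and to Dey--Kapovich \cite{DK22} for the first inequality.

\begin{theo}\label{t:anosov}
Every projective Anosov group $\G\subset\SL(n,\R)$ satisfies
\[
\delta_{1,n}(\G)\leq\DimH(\Lambda_\G)\leq\DimH(\Lsym)\leq\delta_{1,2}(\G).
\]
\end{theo}

\subsubsection*{Lower inequality}

The proof in \cite{GMT23} has three stages. First, $2\delta_{1,n}$ is identified with the critical exponent of a Hilbert metric. This goes through growth rates of conjugacy classes, and relies on work of Coornaert--Knieper \cite{CK02} and on a version of the Abels--Margulis--Soifer theorem \cite{AMS95,GW12}. Second, Coornaert's theorem turns this exponent into a Hausdorff dimension for the Gromov quasi-distance. Third, a trigonometric computation compares that quasi-distance with a Riemannian distance. The first two stages can now be replaced by the Patterson--Sullivan theory of Anosov groups developed by Dey--Kapovich \cite{DK22} and Dey--Kim--Oh \cite{DKO24}.

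We use none of these results. We show that a single efficient finite cover of the limit set forces the Poincar\'e series to converge. This idea is adapted from the ``implicit'' method of McLaughlin \cite{McL87} and Falconer \cite{Fal89} for quasi-self-similar sets; here it is applied to the elements of the group instead of to separated subsets of the limit set. Yao \cite{Yao26} recently used Falconer's quasi-self-similarity for a different purpose, namely to prove $\DimH(\Lambda_\G)=\delta_{1,2}(\G)$ under a non-folding assumption.

The trigonometric computation is replaced by the one-line identity \eqref{e:monotone}. It expresses the familiar monotonicity of the Gauss map of a convex set, which \cite[Section 2.5]{GMT23} uses to compute the dimension of $\Lsym$ for divisible convex sets.

\subsubsection*{Upper inequality}

This bound was found independently by Pozzetti--Sambarino--Wienhard \cite{PSW21}, and Canary--Zhang--Zimmer \cite{CZZ22} extended it to transverse groups. Like these authors, we cover the limit set by shadows. The only saving is that the estimate needed for the lower inequality already controls the diameter of a shadow, in both projective spaces at once.

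\subsection{Strategy of the proof}

We quote two theorems, both of which are already needed to define $\Lsym$: Anosov groups have boundary maps (Theorem~\ref{t:KLP}), and strongly projectively convex-cocompact groups are Anosov (Theorem~\ref{t:DGK}). Apart from these, we use only linear algebra and the basic properties of the Gromov boundary.

In Section~\ref{s:background}, a compactness argument gives the main estimate, Proposition~\ref{p:key}. It is an algebraic form of the comparison between balls and shadows that underlies \cite{Sul79,Coo93,DKO24}. Section~\ref{s:lower} derives the lower bounds from it, and Section~\ref{s:upper} the upper bound.

\section{Background}\label{s:background}

\subsection{Hausdorff dimension}\label{ss:hausdorff}

The Hausdorff dimension of a metric space is the infimum of the numbers $s>0$ for which the space has countable covers $(U_i)$ with $\sum_i(\diam U_i)^s$ arbitrarily small. If the space is compact and $s$ exceeds its dimension, then it has \emph{finite} covers by open balls $B(x_i,r_i)$ with $\sum_i r_i^s$ arbitrarily small. To see this, enlarge each $U_i$ to an open ball and extract a finite subcover.

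We give $\R^n$, its dual and their exterior squares the standard Euclidean norms. For unit vectors $v$ and $w$, the number $\norm{v\wedge w}$ is the sine of their angle. It defines a distance on projective space, bi-Lipschitz equivalent to any Riemannian distance.

\subsection{Anosov groups}\label{ss:anosov}

A finitely generated group $\G\subset\SL(n,\R)$ is \emph{projective Anosov} if there are $\lambda,\lambda'>0$ such that
\[
\log\frac{\sigma_1(g)}{\sigma_2(g)}\geq\lambda|g|-\lambda'\qquad\text{for all }g\in\G.
\]
Here $|g|$ is the word length for a fixed finite symmetric generating set. The image of the unit ball under $g$ is an ellipsoid. We let $U_p(g)$ be the span of its $p$ longest axes. In a projective Anosov group, $U_1(g)$ and $U_{n-1}(g)$ are well defined for all but finitely many $g$. We identify points of $\proj({\R^n}^*)$ with hyperplanes of $\R^n$.

\begin{theo}[Kapovich--Leeb--Porti]\label{t:KLP}
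A projective Anosov group $\G$ is Gromov hyperbolic, and there are continuous equivariant maps $\xi:\bG\to\proj(\R^n)$ and $\xi^*:\bG\to\proj({\R^n}^*)$ such that:
\begin{enumerate}
\item $\xi(x)\subset\xi^*(y)$ if and only if $x=y$;
\item if $g_k\in\G$ tends to $x\in\bG$, then $U_1(g_k)\to\xi(x)$ and $U_{n-1}(g_k)\to\xi^*(x)$.
\end{enumerate}
\end{theo}

This is \cite[Theorem 1.4]{KLP18} applied to an orbit map of $\G$; see also \cite{GGKW17,BPS19}.

An open subset $\Omega$ of $\proj(\R^n)$ is \emph{properly convex} if it is a non-empty bounded convex subset of an affine chart. A discrete group is \emph{strongly projectively convex-cocompact} if it preserves such an $\Omega$, strictly convex with $\mathcal C^1$ boundary, and acts cocompactly on a non-empty invariant closed convex subset of $\Omega$. (In \cite{GMT23} the Hilbert metric of $\Omega$ is required to be Gromov hyperbolic. This implies the two conditions on $\partial\Omega$, so those groups are covered.)

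\begin{theo}[{Danciger--Gu\'eritaud--Kassel, \cite[Theorem 1.4]{DGK24}}]\label{t:DGK}
Strongly projectively convex-cocompact groups are projective Anosov.
\end{theo}

For a finite group, the limit sets are empty and all the numbers in our theorems are zero. \emph{From now on, $\G$ is an infinite projective Anosov group.}

The \emph{shadow} $S(g)\subset\bG$ of $g\in\G$ is the set of endpoints of the geodesic rays of the Cayley graph that start at the identity and pass through $g$. Every point of $\bG$ is the endpoint of a ray from the identity. We will use the following property:
\begin{equation}\label{e:ray}
\text{if }x_k\in S(g_k),\quad g_k^{-1}\to b\in\bG\quad\text{and}\quad g_k^{-1}x_k\to z,\quad\text{then }b\neq z.
\end{equation}
Indeed, translation by $g_k^{-1}$ gives a geodesic from $g_k^{-1}$ to $g_k^{-1}x_k$ that passes through the identity. On the other hand, in a hyperbolic group, geodesics whose two ends tend to the same boundary point leave every finite set (see \cite[Chapter III.H.3]{BH99}).

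\subsection{The norm cocycle}

For $x\in\bG$, choose a unit vector $v_x\in\xi(x)$ and a unit linear form $\alpha_x$ with kernel $\xi^*(x)$. Both are unique up to sign. For $g\in\G$ and $x,y\in\bG$, put
\begin{align*}
N(g)&=\norm{g}\,\norm{g^{-1}}=\sigma_1(g)/\sigma_n(g),\\
c(g,x)&=\norm{gv_x}\,\norm{\alpha_x\circ g^{-1}},\\
\pair xy&=|\alpha_x(v_y)\,\alpha_y(v_x)|.
\end{align*}
The last two are exponential forms of the usual Busemann cocycle and Gromov product (see for instance \cite{Sam14,DK22}).

The function $N\geq1$ is submultiplicative, and each set $\{g\in\G\mid N(g)\leq T\}$ is finite because $N\geq\sigma_1/\sigma_2$. The pairing $\pair xy$ is continuous. By Theorem~\ref{t:KLP}(1), it vanishes exactly when $x=y$. Up to sign, $v_{gx}$ and $\alpha_{gx}$ are the normalizations of $gv_x$ and $\alpha_x\circ g^{-1}$. Therefore
\begin{equation}\label{e:cocycle}
c(g,x)\geq\frac1{N(g)},\qquad c(g,g^{-1}x)=\frac1{c(g^{-1},x)},\qquad \pair{gx}{gy}=\frac{\pair xy}{c(g,x)\,c(g,y)}.
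\end{equation}

We write $v\otimes\alpha$ for the operator $u\mapsto\alpha(u)v$.

\begin{lemma}\label{l:limits}
Let $(g_k)$ be a sequence in $\G$ with $g_k\to a\in\bG$ and $g_k^{-1}\to b\in\bG$. Then, up to signs,
\begin{equation}\label{e:rankone}
\frac{g_k}{\norm{g_k}}\to v_a\otimes\alpha_b\qquad\text{and}\qquad\frac{g_k^{-1}}{\norm{g_k^{-1}}}\to v_b\otimes\alpha_a.
\end{equation}
Consequently, for every $h\in\G$ and every convergent sequence $y_k\to y$ in $\bG$,
\begin{equation}\label{e:limits}
\frac{N(hg_k)}{N(g_k)}\to c(h,a)\qquad\text{and}\qquad\frac{c(g_k,y_k)}{N(g_k)}\to\pair by.
\end{equation}
\end{lemma}

\begin{proof}
By the singular value decomposition, $g/\norm g$ is at distance $\sigma_2(g)/\sigma_1(g)$ from an operator of norm one with image $U_1(g)$ and kernel $U_{n-1}(g^{-1})$. This distance tends to $0$ along $(g_k)$ and along $(g_k^{-1})$, so \eqref{e:rankone} follows from Theorem~\ref{t:KLP}(2). Substituting \eqref{e:rankone} in the definitions, the two ratios in \eqref{e:limits} tend respectively to $\norm{hv_a}\,\norm{\alpha_a\circ h^{-1}}$ and $|\alpha_b(v_y)|\,|\alpha_y(v_b)|$.
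\end{proof}

Since $\G\cup\bG$ is compact, every sequence that leaves all finite subsets of $\G$ has a subsequence to which the lemma applies.

\subsection{The main estimate}

\begin{prop}\label{p:key}
There is a constant $C>0$ such that, for all $g\in\G$, $x\in S(g)$ and $y\in\bG$,
\[
c(g^{-1},y)\leq C\left(\frac1{N(g)}+N(g)\,\pair xy\right).
\]
\end{prop}

\begin{proof}
For such a triple, consider
\[
F(g,x,y)=\frac{c(g,g^{-1}y)}{N(g)}+\pair{g^{-1}x}{g^{-1}y}.
\]
By \eqref{e:cocycle},
\[
F(g,x,y)\,c(g^{-1},y)=\frac1{N(g)}+\frac{\pair xy}{c(g^{-1},x)}\leq\frac1{N(g)}+N(g)\,\pair xy.
\]
It is thus enough to prove that $\inf F>0$.

Suppose that $F(g_k,x_k,y_k)\to0$. Since $F(g,x,y)\geq N(g)^{-2}$, the sequence $(g_k)$ leaves all finite sets. After extraction, $g_k$, $g_k^{-1}$, $g_k^{-1}x_k$ and $g_k^{-1}y_k$ converge to points $a$, $b$, $z$ and $w$ of $\bG$. By \eqref{e:limits},
\[
0=\lim_{k\to+\infty}F(g_k,x_k,y_k)=\pair bw+\pair zw.
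\]
Hence $b=w=z$, which contradicts \eqref{e:ray}.
\end{proof}

\section{Lower bound}\label{s:lower}

The goal of this section is the following statement. By Theorem~\ref{t:DGK}, it contains the lower bounds of Theorems~\ref{t:main} and~\ref{t:anosov}.

\begin{theo}\label{t:lower}
We have $\delta_{1,n}(\G)\leq\DimH(\Lambda_\G)$. If $\G$ preserves a properly convex open set, then $2\delta_{1,n}(\G)\leq\DimH(\Lsym)$.
\end{theo}

We first obtain a lower bound for every distance on $\bG$ that controls the pairing $\pair xy$. We then check that the Riemannian distances do so.

\subsection{Finite covers and the Poincar\'e series}

\begin{prop}\label{p:cover}
Let $d$ be a distance inducing the topology of $\bG$. Assume that there are $A,\kappa>0$ such that $\pair xy\leq A\,d(x,y)^{2\kappa}$ for all $x,y$. Then
\[
\kappa\,\delta_{1,n}(\G)\leq\DimH(\bG,d).
\]
\end{prop}

\begin{proof}
Fix $s$ with $\kappa s>\DimH(\bG,d)$. We must show that $\delta_{1,n}(\G)\leq s$.

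\smallskip
\emph{Step 1: one group element for each ball.} Let $L$ be the largest value of $N$ on the generators, and let $B(x,r)$ be a ball with $r\leq1$. Along a geodesic ray from the identity to $x$, the function $N$ starts at $1$, tends to infinity, and grows by a factor at most $L$ at each step. So the ray has a vertex $g$ with $N(g)\leq r^{-\kappa}<LN(g)$. Proposition~\ref{p:key} gives
\[
c(g^{-1},y)<C(L+A)\,r^\kappa\qquad\text{for all }y\in B(x,r).
\]
Apply this to the balls of a finite cover $(B(x_i,r_i))_{1\leq i\leq m}$ of $\bG$ with $\sum_i r_i^{\kappa s}$ small enough (Section~\ref{ss:hausdorff}), and set $t_i=C(L+A)r_i^\kappa$. We get $h_1,\dots,h_m\in\G$ such that
\begin{equation}\label{e:cover}
\sum_{i=1}^m t_i^s\leq\frac12,\qquad\text{and every $y\in\bG$ satisfies $c(h_i,y)<t_i$ for some $i$.}
\end{equation}

\smallskip
\emph{Step 2: from the boundary to the group.} The set
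\[
E=\{g\in\G\mid N(h_ig)>t_iN(g)\text{ for all }i\}
\]
is finite. Otherwise it would contain a sequence as in Lemma~\ref{l:limits}. By \eqref{e:limits}, the limit $a$ of this sequence would satisfy $c(h_i,a)\geq t_i$ for all $i$, contrary to \eqref{e:cover}.

\smallskip
\emph{Step 3: summation.} For $T\geq1$, consider the finite sum
\[
P(T)=\sum_{N(g)\leq T}N(g)^{-s}.
\]
If $g\notin E$ and $N(g)\leq T$, there is an index $i$ with $N(h_ig)\leq t_iN(g)$. Then $N(g)^{-s}\leq t_i^sN(h_ig)^{-s}$, and $N(h_ig)\leq T$ because $t_i<1$. Each map $g\mapsto h_ig$ is injective, so
\[
P(T)\leq\Card E+\sum_{i=1}^m t_i^s\,P(T)\leq\Card E+\frac12P(T).
\]
It follows that
\[
\Card\{g\in\G\mid N(g)\leq T\}\leq T^sP(T)\leq2\,T^s\Card E
\]
for all $T\geq1$. Therefore $\delta_{1,n}(\G)\leq s$.
\end{proof}

\subsection{Comparison with the Riemannian distance}

The map $\xi$ is injective by Theorem~\ref{t:KLP}(1). Hence
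\[
d_1(x,y)=\norm{v_x\wedge v_y}\qquad\text{and}\qquad\dsym(x,y)=\norm{v_x\wedge v_y}+\norm{\alpha_x\wedge\alpha_y}
\]
are distances inducing the topology of $\bG$. The corresponding Hausdorff dimensions are $\DimH(\Lambda_\G)$ and $\DimH(\Lsym)$.

\begin{lemma}\label{l:compare}
For all $x,y\in\bG$ we have $\pair xy\leq d_1(x,y)^2$. If $\G$ preserves a properly convex open set, there is $A>0$ such that $\pair xy\leq A\,\dsym(x,y)^4$ for all $x,y\in\bG$.
\end{lemma}

\begin{proof}
The form $\alpha_x$ vanishes on $v_x$, and the component of $v_y$ orthogonal to $v_x$ has norm $d_1(x,y)$. So $|\alpha_x(v_y)|\leq d_1(x,y)$. Exchanging $x$ and $y$ and multiplying gives the first claim.

Assume that $\G$ preserves a properly convex open set $\Omega$. Let $K\subset\R^n$ be one of the two closed convex cones over $\overline\Omega$, and let $K^*$ be the cone of linear forms that are non-negative on $K$. Both cones have non-empty interior and contain no line, and every element of $\G$ preserves them up to sign.

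We can choose the signs so that $v_x\in K$ and $\alpha_x\in K^*$ for every $x$. Indeed, take $g_k\to x$ with $g_k^{-1}\to b$, and pick $u\in K$ and $\beta\in K^*$ with $\alpha_b(u)\neq0$ and $\beta(v_b)\neq0$. By \eqref{e:rankone}, the lines spanned by $g_ku$ and by $\beta\circ g_k^{-1}$ converge to $\R v_x$ and $\R\alpha_x$. Thus $v_x\in\pm K$ and $\alpha_x\in\pm K^*$.

With these signs, $\alpha_x(v_y)$ and $\alpha_y(v_x)$ are non-negative. Since $\alpha_x(v_x)=\alpha_y(v_y)=0$, their sum is
\begin{equation}\label{e:monotone}
\alpha_x(v_y)+\alpha_y(v_x)=(\alpha_x-\alpha_y)(v_y-v_x).
\end{equation}
Each of them is therefore at most $\norm{\alpha_x-\alpha_y}\,\norm{v_x-v_y}$.

Finally, $2\norm{v\wedge w}=\norm{v-w}\,\norm{v+w}$ for unit vectors. Since the cones are closed and contain no line, there is $\eta>0$ such that $\norm{v+w}\geq2\eta$ whenever $v,w$ are unit vectors both in $K$ or both in $K^*$. Hence $\norm{v_x-v_y}$ and $\norm{\alpha_x-\alpha_y}$ are at most $\dsym(x,y)/\eta$. The second claim follows, with $A=\eta^{-4}$.
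\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
By Lemma~\ref{l:compare}, Proposition~\ref{p:cover} applies to $d_1$ with $\kappa=1$. In the convex case, it also applies to $\dsym$ with $\kappa=2$.
\end{proof}

\section{Upper bound}\label{s:upper}

It remains to prove the following, for which no convexity is needed.

\begin{theo}\label{t:upper}
We have $\DimH(\Lsym)\leq\delta_{1,2}(\G)$.
\end{theo}

\subsection{Diameter of shadows}

Write $\tau(g)=\sigma_2(g)/\sigma_1(g)$, and let $C$ be the constant of Proposition~\ref{p:key}.

\begin{lemma}\label{l:diam}
For every $g\in\G$, the $\dsym$-diameter of $S(g)$ is at most $C^2\big(\tau(g)+\tau(g^{-1})\big)$.
\end{lemma}

\begin{proof}
For $x\in S(g)$, Proposition~\ref{p:key} with $y=x$ reads
\[
\big(\norm g\,\norm{g^{-1}v_x}\big)\cdot\big(\norm{g^{-1}}\,\norm{\alpha_x\circ g}\big)\leq C.
\]
Both factors are at least $1$, so both are at most $C$. The norm of $g$ on $\Lambda^2\R^n$ is $\sigma_1(g)\sigma_2(g)$. For $x,y\in S(g)$, we thus get
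\[
\norm{v_x\wedge v_y}\leq\sigma_1(g)\sigma_2(g)\,\norm{g^{-1}v_x}\,\norm{g^{-1}v_y}\leq C^2\tau(g).
\]
The map $\alpha\mapsto\alpha\circ g^{-1}$ has the same singular values as $g^{-1}$, so the same computation gives $\norm{\alpha_x\wedge\alpha_y}\leq C^2\tau(g^{-1})$.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Let $s>\delta_{1,2}(\G)$, so that $\sum_{g\in\G}\tau(g)^s<+\infty$. For every $k$, the shadows $S(g)$ with $|g|=k$ cover $\bG$. Since $|g^{-1}|=|g|$, Lemma~\ref{l:diam} gives
\[
\sum_{|g|=k}\big(\diam S(g)\big)^s\leq2\,(2C^2)^s\sum_{|g|=k}\tau(g)^s.
\]
The right-hand side tends to $0$ as $k\to+\infty$. Hence $\DimH(\Lsym)\leq s$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:anosov}]
A strongly projectively convex-cocompact group preserves a properly convex open set, and it is projective Anosov by Theorem~\ref{t:DGK}. Theorems~\ref{t:lower} and~\ref{t:upper} therefore give Theorem~\ref{t:main}. They also give the first and last inequalities of Theorem~\ref{t:anosov}, and the middle one holds because $d_1\leq\dsym$.
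\end{proof}

\begin{thebibliography}{GGKW17}

\bibitem[AMS95]{AMS95}
Herbert Abels, Gregory Margulis, Gregory Soifer.
\newblock Semigroups containing proximal linear maps.
\newblock {\em Israel J. Math.} 91, 1--30, 1995.

\bibitem[BPS19]{BPS19}
Jairo Bochi, Rafael Potrie, Andr\'es Sambarino.
\newblock Anosov representations and dominated splittings.
\newblock {\em J. Eur. Math. Soc.} 21, 3343--3414, 2019.

\bibitem[BH99]{BH99}
Martin Bridson, Andr\'e Haefliger.
\newblock {\em Metric spaces of non-positive curvature}.
\newblock Springer, 1999.

\bibitem[CZZ22]{CZZ22}
Richard Canary, Tengren Zhang, Andrew Zimmer.
\newblock Entropy rigidity for cusped Hitchin representations.
\newblock arXiv:2201.04859.

\bibitem[Coo93]{Coo93}
Michel Coornaert.
\newblock Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov.
\newblock {\em Pacific J. Math.} 159, 241--270, 1993.

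\bibitem[CK02]{CK02}
Michel Coornaert, Gerhard Knieper.
\newblock Growth of conjugacy classes in Gromov hyperbolic groups.
\newblock {\em Geom. Funct. Anal.} 12, 464--478, 2002.

\bibitem[DGK24]{DGK24}
Jeffrey Danciger, Fran\c{c}ois Gu\'eritaud, Fanny Kassel.
\newblock Convex cocompact actions in real projective geometry.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 57, 2024. arXiv:1704.08711.

\bibitem[DK22]{DK22}
Subhadip Dey, Michael Kapovich.
\newblock Patterson--Sullivan theory for Anosov subgroups.
\newblock {\em Trans. Amer. Math. Soc.} 375, 8687--8737, 2022.

\bibitem[DKO24]{DKO24}
Subhadip Dey, Dongryul M. Kim, Hee Oh.
\newblock Ahlfors regularity of Patterson--Sullivan measures of Anosov groups and applications.
\newblock arXiv:2401.12398.

\bibitem[Fal89]{Fal89}
Kenneth Falconer.
\newblock Dimensions and measures of quasi self-similar sets.
\newblock {\em Proc. Amer. Math. Soc.} 106, 543--554, 1989.

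\bibitem[GMT23]{GMT23}
Olivier Glorieux, Daniel Monclair, Nicolas Tholozan.
\newblock Hausdorff dimension of limit sets for projective Anosov representations.
\newblock {\em J. \'Ec. polytech. Math.} 10, 2023. arXiv:1902.01844.

\bibitem[GGKW17]{GGKW17}
Fran\c{c}ois Gu\'eritaud, Olivier Guichard, Fanny Kassel, Anna Wienhard.
\newblock Anosov representations and proper actions.
\newblock {\em Geom. Topol.} 21, 485--584, 2017.

\bibitem[GW12]{GW12}
Olivier Guichard, Anna Wienhard.
\newblock Anosov representations: domains of discontinuity and applications.
\newblock {\em Invent. Math.} 190, 357--438, 2012.

\bibitem[KLP18]{KLP18}
Michael Kapovich, Bernhard Leeb, Joan Porti.
\newblock A Morse lemma for quasigeodesics in symmetric spaces and euclidean buildings.
\newblock {\em Geom. Topol.} 22, 3827--3923, 2018.

\bibitem[Lab06]{Lab06}
Fran\c{c}ois Labourie.
\newblock Anosov flows, surface groups and curves in projective space.
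\newblock {\em Invent. Math.} 165, 51--114, 2006.

\bibitem[McL87]{McL87}
John McLaughlin.
\newblock A note on Hausdorff measures of quasi-self-similar sets.
\newblock {\em Proc. Amer. Math. Soc.} 100, 183--186, 1987.

\bibitem[PSW21]{PSW21}
Beatrice Pozzetti, Andr\'es Sambarino, Anna Wienhard.
\newblock Conformality for a robust class of non-conformal attractors.
\newblock {\em J. Reine Angew. Math.} 774, 1--51, 2021.

\bibitem[Sam14]{Sam14}
Andr\'es Sambarino.
\newblock Quantitative properties of convex representations.
\newblock {\em Comment. Math. Helv.} 89, 443--488, 2014.

\bibitem[Sul79]{Sul79}
Dennis Sullivan.
\newblock The density at infinity of a discrete group of hyperbolic motions.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.} 50, 171--202, 1979.

\bibitem[Yao26]{Yao26}
Zhufeng Yao.
\newblock Hausdorff dimension of Anosov subgroups' limit sets with special self-affine complexity.
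\newblock arXiv:2604.18365.

\end{thebibliography}

\end{document}
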